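\documentclass[12pt,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Lower Bounds For Families Without Weak Delta-Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and Szemer\'{e}di asked for the largest size $G_{k}(n)$ of a
family of subsets of $\{1,\dots,n\}$ with no \emph{weak $\Delta$-system}
of size $k$, that is, with no $k$ members whose pairwise intersections
are equal in size. We prove that for large $n$ and $3\leq k\leq n^{1/5}$,
\[
G_{k}(n)\geq\exp\left(ck^{2/3}n^{1/3}\log n\right).
\]
This improves the 1998 bound $\exp(c(n\log n)^{1/3}\log k)$ of Kostochka
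and R\"{o}dl in both parameters. Our families are \emph{hierarchical},
meaning that their distances are ordered by a tree. We prove an upper
bound for all hierarchical families which matches the construction up to
a factor $(\log n)^{1/3}$ in the exponent. We also construct
$k$-sunflower-free families of size $(2-O(1/k))^{n}$, which removes a
factor $\log\log k$ from a 1997 bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq3$. Distinct sets $A_{1},\dots,A_{k}$ form a
\emph{$k$-sunflower}, or \emph{$\Delta$-system}, if $A_{i}\cap A_{j}$ does
not depend on the pair $i\neq j$. They form a \emph{weak $\Delta$-system
of size $k$} if $|A_{i}\cap A_{j}|$ does not depend on the pair. The first
notion is due to Erd\H{o}s and Rado \cite{ER}, and the second to
Erd\H{o}s, Milner and Rado \cite{EMR}. The two main conjectures about
sunflowers were settled recently: that of Erd\H{o}s and Szemer\'{e}di by
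Buci\'{c}, He and Lee \cite{BHL}, and that of Erd\H{o}s and Rado in a
preprint by OpenAI \cite{OpenAI}.

Write $G_{k}(n)$ for the maximum number of subsets of $\{1,\dots,n\}$
among which there is no weak $\Delta$-system of size $k$. The problem of
determining $G_{k}(n)$ was posed by Erd\H{o}s and Szemer\'{e}di \cite{ES}
(see also \cite[Problem 94]{Chung}). Frankl and R\"{o}dl \cite{FR} showed
that $G_{k}(n)$ is exponentially smaller than $2^{n}$. For $k=3$ the base
of the upper bound was lowered to $1.8899$ by Naslund and Sawin \cite{NS},
to $1.8368$ by Naslund \cite{Naslund}, and to $1.7606$ by Costa and Della
Fiore \cite{CDF}. In the other direction, Erd\H{o}s and Szemer\'{e}di
showed that $G_{3}(n)$ grows faster than any polynomial. R\"{o}dl and Thoma
\cite{RT} found much larger families, and Kostochka and R\"{o}dl \cite{KR}
refined their construction to obtain
\begin{equation}
G_{k}(n)\geq\exp\left(c(n\log n)^{1/3}\log k\right).\label{eq:KR}
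\end{equation}
As far as we know, this bound has not been improved since 1998. We
replace $\log k$ by $k^{2/3}$, and $(\log n)^{1/3}$ by $\log n$.

\begin{thm}
\label{thm:main}There is an absolute constant $c>0$ such that for all
sufficiently large $n$ and all $3\leq k\leq n^{1/5}$,
\[
G_{k}(n)\geq\exp\left(ck^{2/3}n^{1/3}\log n\right).
\]
In particular, $G_{3}(n)\geq n^{cn^{1/3}}$.
\end{thm}

As in \cite{Naslund}, we work in $\{0,1\}^{n}$ with the Hamming distance
$d$. Distinct points are \emph{equidistant} if all of their pairwise
distances agree. Call $A\subset\{0,1\}^{n}$ \emph{$b$-hierarchical} if its
points are the leaves of a rooted tree, with at most $b$ children at each
vertex, such that
\[
d(x,y)<d(x,z)
\]
whenever some vertex lies above $x$ and $y$ but not above $z$. In such a
set, equidistant points lie below distinct children of their lowest common
ancestor, so there are at most $b$ of them. In particular, a
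$2$-hierarchical set has no equilateral triangle. The idea of using
intersection sizes to record where two leaves of a tree separate comes
from the earlier constructions \cite{ES,RT,KR}. In Section
\ref{sec:lower} we prove the following:

\begin{thm}
\label{thm:lower}There is an absolute constant $c>0$ such that for all
sufficiently large $n$ and all $3\leq k\leq n^{1/5}$, there is a set
$A\subset\{0,1\}^{n}$ without $k$ equidistant points satisfying
\[
|A|\geq\exp\left(ck^{2/3}n^{1/3}\log n\right).
\]
The set $A$ is $b$-hierarchical for some $b\leq e^{k}$, with $b=2$ when
$k=3$.
\end{thm}

It is natural to ask whether a better embedding of a tree could raise the
exponent $1/3$. Counting distances only shows that the tree has depth at
most $n$. In Section \ref{sec:upper} we show that the answer is no, and
that the exponent $2/3$ is optimal as well, as a function of $\log b$.

\begin{thm}
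\label{thm:upper}There is an absolute constant $C$ such that for all
$b,n\geq2$, every $b$-hierarchical set $A\subset\{0,1\}^{n}$ satisfies
\[
|A|\leq\exp\left(C(\log b)^{2/3}n^{1/3}(\log n)^{4/3}\right).
\]
\end{thm}

Thus the largest $2$-hierarchical subset of $\{0,1\}^{n}$ has size
$\exp(n^{1/3+o(1)})$. These results fall short of determining $G_{k}(n)$,
since Theorem \ref{thm:upper} says nothing about families that are not
hierarchical. We conjecture that $\log G_{k}(n)=n^{1/3+o(1)}$ for every
fixed $k$.

Our last result concerns ordinary sunflowers. Let $s_{k}(n)$ be the maximum
size of a $k$-sunflower-free family of subsets of $\{1,\dots,n\}$. Costa
and Della Fiore \cite{CDF}, improving on \cite{BHL}, showed that
$s_{k}(n)\leq(2-\frac{2}{ek^{2}}+o(1))^{n}$. The best lower bound recorded
in \cite{BHL} is $(2-O(\frac{\log\log k}{k}))^{n}$, due to Deuber,
Erd\H{o}s, Gunderson, Kostochka and Meyer \cite{DEGKM}. A short argument in
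Section \ref{sec:sunflower} gives:

\begin{thm}
\label{thm:sunflower}For all $k\geq3$ and $n\geq1$,
\[
s_{k}(n)\geq\frac{2^{n}}{n+1}\,12^{-\lceil n/(k-1)\rceil}.
\]
In particular, $\liminf_{n\rightarrow\infty}s_{k}(n)^{1/n}\geq2-\frac{5}{k-1}$.
\end{thm}

Logarithms are natural unless a base is shown. We first deduce Theorem
\ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:lower}]
Regard the points of $A$ as subsets of $\{1,\dots,n\}$. At least
$|A|/(n+1)$ of them have a common size $w$, and for two sets $x,y$ of this
size we have $|x\cap y|=w-d(x,y)/2$. A weak $\Delta$-system among them would
therefore be equidistant. The factor $n+1$ is absorbed by decreasing $c$.
\end{proof}

\section{Subsets of $\{0,1\}^{n}$ Avoiding Equidistant Points}\label{sec:lower}

We send a vector down a tree and change a few random coordinates along
each edge, as in the broadcast process \cite{EKPS}. Two features produce
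the gain over (\ref{eq:KR}). First, the rate of change is halved on the
order of $\log n$ times. After atypical leaves are deleted, the relative
fluctuation of the distances is the same at every rate, so each rate
supports the same number of levels. Second, a vertex has exponentially
many children in $k$, rather than $k-1$. These children span a space of
dimension less than $k/2$, and this keeps any $k$ of them far from
equidistant.

In this section we use $\{-1,1\}^{n}$ in place of $\{0,1\}^{n}$, so that
$d(x,y)=(n-\langle x,y\rangle)/2$. Products of vectors are taken coordinate
by coordinate, and $\one$ is the all-ones vector. We use Bernstein's
inequality in the following form (see \cite[Section 2.8]{BLM}).

\begin{lem}
\label{lem:bernstein}Let $W_{1},\dots,W_{n}$ be independent random
variables of mean zero with $|W_{z}|\leq M$ and $\E W_{z}^{2}\leq V$. Then
for every $t>0$,
\[
\Pr\left(|W_{1}+\cdots+W_{n}|>\sqrt{2nVt}+Mt\right)\leq2e^{-t}.
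\]
\end{lem}

We begin by choosing an alphabet $\Sigma\subset\{-1,1\}^{s}$ of size $b$
such that
\begin{equation}
|\langle\sigma,\sigma'\rangle|\leq s/4\quad\text{for distinct }\sigma,\sigma'\in\Sigma.\label{eq:alphabet}
\end{equation}
If $k<400$, take $s=b=2$ and $\Sigma=\{(1,1),(1,-1)\}$. If $k\geq400$, take
$s=\lfloor k/4\rfloor$ and $b=\lfloor e^{s/100}\rfloor$. By Hoeffding's
inequality, $b$ random vectors violate (\ref{eq:alphabet}) with probability
at most $b^{2}e^{-s/32}<1$, so $\Sigma$ exists. In both cases
$k/1000\leq\log b\leq k$.

Let $0<\delta<1$ be a small absolute constant, and set
\[
m=\left\lfloor \delta(n/k)^{1/3}\right\rfloor ,\qquad J=\left\lfloor \tfrac{1}{20}\log_{2}n\right\rfloor ,\qquad D=Jm.
\]
The \emph{levels} are the integers $1\leq i\leq D$, and level $i$ belongs
to \emph{stage} $j=\lceil i/m\rceil$. Define
\[
q_{j}=2^{-j-1},\qquad p_{i}=\frac{q_{\lceil i/m\rceil}}{m},\qquad\theta_{i}=\prod_{h=i+1}^{D}(1-p_{h})\quad(0\leq i\leq D).
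\]
Then $p_{i}\leq1/4$, and $1/2\leq\theta_{i}\leq1$ because
$\sum_{i}p_{i}\leq1/2$. Since $m^{3}k\leq\delta^{3}n$,
$m^{2}k^{2}\leq n^{14/15}$ and $q_{J}\geq n^{-1/20}/2$, every level $i$ in
stage $j$ satisfies
\begin{equation}
q_{j}\sqrt{nmk}\leq\delta^{3/2}np_{i},\qquad J^{3}mk^{2}=o(np_{i}).\label{eq:parameters}
\end{equation}
Here and below, the asymptotics are as $n\rightarrow\infty$ and are uniform
in $k$ and $i$, and the constants implied by $O(\cdot)$ are absolute.

The vertices of our tree are the words over $\Sigma$ of length at most $D$,
and its leaves are the words of length $D$. We write $a|h$ for the prefix of
$a$ of length $h$. Two leaves \emph{split at level $i$} if they first differ
in the $i$th letter. For every level $i$, every word $v$ of length $i-1$, and
every coordinate $z\in\{1,\dots,n\}$, make the following choice,
independently of all the others.
\begin{itemize}
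\item With probability $1-p_{i}$, set $\phi_{v\sigma}(z)=1$ for all
$\sigma\in\Sigma$.
\item With probability $p_{i}$, pick $h\in\{1,\dots,s\}$ and
$\epsilon\in\{-1,1\}$ uniformly and independently, and set
$\phi_{v\sigma}(z)=\epsilon\,\sigma(h)$ for all $\sigma\in\Sigma$.
\end{itemize}
This defines vectors $\phi_{v\sigma}\in\{-1,1\}^{n}$ with
$\E\phi_{v\sigma}(z)=1-p_{i}$. To the leaf $a$ we assign the point
\[
X_{a}=\phi_{a|1}\phi_{a|2}\cdots\phi_{a|D}.
\]
If $a,a'$ split at level $i$ and have $i$th letters $\sigma,\sigma'$, then
\begin{equation}
\E\langle X_{a},X_{a'}\rangle=n\theta_{i}^{2}\left(1-p_{i}+p_{i}\frac{\langle\sigma,\sigma'\rangle}{s}\right).\label{eq:mean}
\end{equation}

The fluctuations come mainly from the centered tails
\[
\eta_{a,i}=\phi_{a|(i+1)}\cdots\phi_{a|D}-\theta_{i}\one,
\]
which we decompose by stage. Let $i$ be in stage $j$. For $i\leq h\leq D$
put $T^{h}=\theta_{h}\phi_{a|(i+1)}\cdots\phi_{a|h}$, so that
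$T^{i}=\theta_{i}\one$. For $j\leq l\leq J$ put
\[
\zeta_{a,i}^{l}=T^{lm}-T^{\max(i,(l-1)m)},\qquad\text{so that}\qquad\eta_{a,i}=\sum_{l=j}^{J}\zeta_{a,i}^{l}.
\]
Each coordinate of $T^{h}$ is a martingale in $h$, of absolute value
$\theta_{h}$. It follows that
\begin{equation}
\E\zeta_{a,i}^{l}(z)=0,\qquad|\zeta_{a,i}^{l}(z)|\leq2,\qquad\E\zeta_{a,i}^{l}(z)^{2}\leq\theta_{lm}^{2}-\theta_{(l-1)m}^{2}\leq2q_{l}.\label{eq:increments}
\end{equation}
The random vector $\zeta_{a,i}^{l}$ depends on $a$ only through $a|lm$, and it
is determined by the choices made at $a|i$ and its descendants. Hence if
$a_{1},\dots,a_{r}$ pairwise split at level $i$, then the $r$ families
$(\zeta_{a_{1},i}^{l})_{l},\dots,(\zeta_{a_{r},i}^{l})_{l}$ and the tuple
$(\phi_{a_{1}|i},\dots,\phi_{a_{r}|i})$ are mutually independent.

A word $u$ of length $(j-1)m$ will be called a \emph{root of stage $j$}. We
say that $u$ is \emph{good} if the following hold for every level $i$ in
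stage $j$.
\begin{enumerate}
\item[(G1)] If $a,a'$ are leaves below $u$ that split at level $i$, then
\[
\left|\langle X_{a},X_{a'}\rangle-\E\langle X_{a},X_{a'}\rangle-\theta_{i}\langle\eta_{a,i}+\eta_{a',i},\one\rangle\right|\leq\frac{np_{i}}{100}.
\]
\item[(G2)] Suppose that $a_{1},\dots,a_{k}$ are leaves below $u$ that
pairwise split at level $i$, with $i$th letters
$\sigma_{1},\dots,\sigma_{k}$. Let $P$ be the orthogonal projection of
$\mathbb{R}^{k}$ onto
\[
\Bigl\{ c\in\mathbb{R}^{k}:\ \sum_{r}c_{r}=0,\ \sum_{r}c_{r}\sigma_{r}=0\Bigr\},
\]
and let $Y_{r}=\phi_{a_{r}|i}\,\eta_{a_{r},i}$. Then
\[
\Bigl|\sum_{r\neq r'}P_{rr'}\langle Y_{r},Y_{r'}\rangle\Bigr|\leq\frac{knp_{i}}{100}.
\]
\end{enumerate}

\begin{lem}
\label{lem:good}If $\delta$ is small enough, then each root is good with
probability $1-o(1/J)$.
\end{lem}

\begin{proof}
Fix a root $u$ of stage $j$. For $j\leq l,l'\leq J$ write
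$w=w(l,l')=l+l'-2j+2$. Since $q_{l}q_{l'}=2^{2-w}q_{j}^{2}$, we have
\begin{equation}
\sum_{l,l'}\sqrt{wq_{l}q_{l'}}=O(q_{j}),\qquad\sum_{l,l'}w=O(J^{3}).\label{eq:sums}
\end{equation}

We start with (G1). Put $\phi=\phi_{a|i}\phi_{a'|i}$. Then
$X_{a}X_{a'}=\phi\,(\theta_{i}\one+\eta_{a,i})(\theta_{i}\one+\eta_{a',i})$,
so the quantity to be bounded is
\begin{equation}
\theta_{i}^{2}\langle\phi-\E\phi,\one\rangle+\theta_{i}\sum_{l}\langle\phi-\one,\zeta_{a,i}^{l}\rangle+\theta_{i}\sum_{l'}\langle\phi-\one,\zeta_{a',i}^{l'}\rangle+\sum_{l,l'}\langle\phi,\zeta_{a,i}^{l}\zeta_{a',i}^{l'}\rangle.\label{eq:pair}
\end{equation}
Attach a pair $(l,l')$ to each inner product here, taking any missing index
to be $j$. Each inner product is a sum of $n$ independent variables of mean
zero, bounded by $4$. Since $\E(\phi(z)-1)^{2}\leq4p_{i}\leq4q_{j}$, equation
(\ref{eq:increments}) shows that these variables have variance at most
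$4p_{i}$ in the first inner product, and at most $8q_{l}q_{l'}$ in the others.

An inner product with pair $(l,l')$ is specified by which of the four forms
it has, by the level $i$, and by the words $a|lm$ and $a'|l'm$. So there are
at most $4mb^{wm}\leq4me^{wmk}$ of them below $u$. Apply Lemma
\ref{lem:bernstein} to each with $t=2wmk$. Except with probability
$O(J^{2}me^{-m})$, every expression (\ref{eq:pair}) is then, by
(\ref{eq:sums}),
\[
O\left(\sqrt{np_{i}mk}+q_{j}\sqrt{nmk}+J^{3}mk\right).
\]
By (\ref{eq:parameters}) this is $(O(\delta^{3/2})+o(1))np_{i}$.

For (G2), put $y_{r}^{l}=\phi_{a_{r}|i}\,\zeta_{a_{r},i}^{l}$. The quantity to be
bounded is
\[
\sum_{l,l'}\sum_{z=1}^{n}W_{z}^{l,l'},\qquad\text{where}\qquad W_{z}^{l,l'}=\sum_{r\neq r'}P_{rr'}\,y_{r}^{l}(z)\,y_{r'}^{l'}(z).
\]
For fixed $l,l'$ the variables $W_{z}^{l,l'}$ are independent and have mean
zero. As $P$ is an orthogonal projection, the sum over all $r,r'$ and the sum
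over $r=r'$ are each at most $4k$ in absolute value, so
$|W_{z}^{l,l'}|\leq8k$. When we expand $\E(W_{z}^{l,l'})^{2}$, the product of
two summands has mean zero unless they involve the same unordered pair
$\{r,r'\}$. By (\ref{eq:increments}) and the Cauchy--Schwarz inequality,
\[
\E(W_{z}^{l,l'})^{2}\leq8q_{l}q_{l'}\sum_{r,r'}P_{rr'}^{2}\leq8kq_{l}q_{l'}.
\]
The sum $\sum_{z}W_{z}^{l,l'}$ is specified by $i$ and by the prefixes of
$a_{1},\dots,a_{k}$ of length $\max(l,l')m$, so there are at most
$me^{wmk^{2}}$ such sums below $u$. Apply Lemma \ref{lem:bernstein} to each
with $t=2wmk^{2}$. Except with probability $O(J^{2}me^{-m})$, every quantity
in (G2) is
\[
O\left(kq_{j}\sqrt{nmk}+J^{3}mk^{3}\right)=(O(\delta^{3/2})+o(1))knp_{i}.
\]
The lemma follows, since $m\geq\lfloor\delta n^{4/15}\rfloor$.
\end{proof}

The terms $\langle\eta_{a,i},\one\rangle$ in (G1) fluctuate too much for a
union bound. However, each of them involves only one leaf, so we can control
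them by deletion.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Keep the leaf $a$ if all $J$ roots above it are good and
\begin{equation}
|\langle\eta_{a,i},\one\rangle|\leq\frac{np_{i}}{100}\quad\text{for every level }i.\label{eq:balanced}
\end{equation}
If $i$ is in stage $j$, then the coordinates of $\eta_{a,i}$ have mean zero,
are bounded by $2$, and have variance
$1-\theta_{i}^{2}\leq4q_{j}=4mp_{i}$. By (\ref{eq:parameters}) we have
$m\log n=o(np_{i})$. Lemma \ref{lem:bernstein} with $t=2\log n$ therefore
shows that (\ref{eq:balanced}) fails with probability at most
$2D/n^{2}=o(1)$. Together with Lemma \ref{lem:good}, this shows that each leaf
is kept with probability $1-o(1)$. Fix an outcome in which at least half of
the leaves are kept, and let $A$ consist of their points $X_{a}$.

Suppose that two kept leaves $a,a'$ split at level $i$. By (G1) and
(\ref{eq:balanced}), $\langle X_{a},X_{a'}\rangle$ is within $3np_{i}/100$ of
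the value (\ref{eq:mean}). By (\ref{eq:alphabet}) and $\theta_{i}\geq1/2$, that
value is at most $n\theta_{i}^{2}-\frac{3}{16}np_{i}$. Since
$\theta_{i-1}=\theta_{i}(1-p_{i})$, it is at least
\[
n\theta_{i-1}^{2}+n\theta_{i}^{2}p_{i}\left(\tfrac{3}{4}-p_{i}\right)\geq n\theta_{i-1}^{2}+\tfrac{1}{8}np_{i}.
\]
Hence
\begin{equation}
n\theta_{i-1}^{2}<\langle X_{a},X_{a'}\rangle\leq n\theta_{i}^{2}-\frac{np_{i}}{8}.\label{eq:window}
\end{equation}
These ranges are disjoint, increase with $i$, and lie below $n$. So the kept
leaves give distinct points, $A$ is $b$-hierarchical, and
\[
|A|\geq\tfrac{1}{2}b^{Jm}\geq\exp\left(ck^{2/3}n^{1/3}\log n\right).
\]

It remains to rule out kept leaves $a_{1},\dots,a_{k}$ whose points have a
common pairwise inner product $\gamma$. By (\ref{eq:window}) they pairwise
split at a single level $i$. This forces $k\leq b$, so we are in the case
$k\geq400$. Let $P$ and $Y_{r}$ be as in (G2), and note that
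$\tr P\geq k-s-1\geq k/2$. Removing the common factor
$\phi_{a_{1}|1}\cdots\phi_{a_{1}|(i-1)}$ preserves inner products, and it turns
$X_{a_{r}}$ into
\[
Z_{r}=\theta_{i}\phi_{a_{r}|i}+Y_{r}.
\]
For each coordinate $z$, the vector $(\phi_{a_{r}|i}(z))_{r=1}^{k}$ is either
$(1,\dots,1)$ or $\pm(\sigma_{r}(h))_{r=1}^{k}$ for some $h$. In both cases it
lies in the kernel of $P$. Therefore
\begin{equation}
(n-\gamma)\tr P=\sum_{r,r'}P_{rr'}\langle Z_{r},Z_{r'}\rangle=\sum_{r,r'}P_{rr'}\langle Y_{r},Y_{r'}\rangle.\label{eq:trace}
\end{equation}
As $\theta_{i}\one+\eta_{a_{r},i}$ has entries $\pm1$, equation
(\ref{eq:balanced}) gives
\[
\langle Y_{r},Y_{r}\rangle=n(1-\theta_{i}^{2})-2\theta_{i}\langle\eta_{a_{r},i},\one\rangle\leq n(1-\theta_{i}^{2})+\frac{np_{i}}{50}.
\]
On the other hand, $n-\gamma\geq n(1-\theta_{i}^{2})+np_{i}/8$ by
(\ref{eq:window}). Since $P_{rr}\geq0$, equation (\ref{eq:trace}) and (G2)
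now yield
\[
\left(\frac{1}{8}-\frac{1}{50}\right)np_{i}\tr P\leq\frac{knp_{i}}{100},
\]
which contradicts $\tr P\geq k/2$.
\end{proof}

\section{Hierarchical Subsets of $\{0,1\}^{n}$}\label{sec:upper}

To prove Theorem \ref{thm:upper}, we attach to each subset of the cube the
entropy of the eigenvalues of a kernel matrix. This entropy is always small.
We show that it nevertheless increases whenever we merge two sets whose
mutual distances are almost constant, and that in a hierarchical set only a
limited number of merges can fail to be of this kind. Accumulating von
Neumann entropy along a tree is the method of Nayak's bound for quantum
random access codes \cite{Nayak}. The use of entrywise powers in Lemma
\ref{lem:flat} follows Alon's bound on the rank of perturbed identity
matrices \cite{Alon}.

For a positive semidefinite matrix $G$ with eigenvalues $\lambda_{r}$, let
$S(G)=-\sum_{r}\lambda_{r}\log\lambda_{r}$. Write $\|K\|_{1}$ for the sum of the
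singular values of $K$, and $\|K\|_{2}$ for its Frobenius norm. We use the
standard inequalities
\[
\|K\|_{1}\leq\sqrt{\operatorname{rank}K}\,\|K\|_{2},\qquad\|KL\|_{1}\leq\|K\|_{2}\|L\|_{2}.
\]
We also use the operator monotonicity of the logarithm: if $G$ and $G'$ are
positive definite and $G\preceq G'$, then $\log G\preceq\log G'$
(see \cite{Bhatia}).

\begin{lem}
\label{lem:split}If $G=\begin{pmatrix}G_{0} & K\\ K^{T} & G_{1}\end{pmatrix}$
is positive definite, then
\[
S(G_{0})+S(G_{1})\leq S(G)+2\|K\|_{1}.
\]
\end{lem}

\begin{proof}
Write $G=Q+H$, where $Q=G_{0}\oplus G_{1}$. Conjugating $G$ by $I\oplus(-I)$
gives $Q-H$, so $-Q\preceq H\preceq Q$. Thus for $0\leq t<1$ we have
$(1-t)Q\preceq Q+tH\preceq(1+t)Q$, and hence
\[
\log(1-t)\,I\preceq\log(Q+tH)-\log Q\preceq\log(1+t)\,I.
\]
The diagonal blocks of $H$ vanish, so $\tr H=\tr(H\log Q)=0$. It follows that
\[
\left|\frac{d}{dt}S(Q+tH)\right|=\left|\tr\bigl(H(\log(Q+tH)-\log Q)\bigr)\right|\leq\|H\|_{1}\log\frac{1}{1-t}.
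\]
Integrating over $0\leq t<1$ gives $S(Q)-S(G)\leq\|H\|_{1}=2\|K\|_{1}$.
\end{proof}

For $\tau>0$, let $u_{0}=(1,0)$ and
$u_{1}=(e^{-\tau},\sqrt{1-e^{-2\tau}})$, and for $x\in\{0,1\}^{n}$ let
$\psi_{x}=u_{x_{1}}\otimes\cdots\otimes u_{x_{n}}$. These are linearly
independent unit vectors with
$\langle\psi_{x},\psi_{y}\rangle=e^{-\tau d(x,y)}$. For a nonempty set
$B\subset\{0,1\}^{n}$ define
\[
G_{\tau}(B)=\frac{1}{|B|}\left(e^{-\tau d(x,y)}\right)_{x,y\in B},\qquad S_{\tau}(B)=S(G_{\tau}(B)).
\]
The matrix $G_{\tau}(B)$ is positive definite with trace $1$, so
$S_{\tau}(B)\geq0$.

\begin{lem}
\label{lem:entropy}Let $t,\Delta>0$ and $\tau=t/\Delta$. If $B$ has diameter
at most $\Delta$, then
\[
S_{\tau}(B)\leq1+2t\log n.
\]
\end{lem}

\begin{proof}
Translation modulo $2$ preserves distances, so we may assume that $0\in B$.
Then every point of $B$ has at most $\Delta$ ones. The matrix
$\rho=|B|^{-1}\sum_{x\in B}\psi_{x}\psi_{x}^{T}$ has the same nonzero
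eigenvalues as $G_{\tau}(B)$. Its diagonal is a probability distribution $\pi$
on $\{0,1\}^{n}$, and $S(\rho)$ is at most the entropy of $\pi$, by concavity
of $-\lambda\log\lambda$. To sample $y$ from $\pi$, choose $x\in B$ uniformly
and retain each of its ones with probability $1-e^{-2\tau}\leq2\tau$. So the
number $|y|$ of ones in $y$ has mean at most $2t$. By Gibbs' inequality, the
entropy of $\pi$ is at most
\[
\E|y|\log n+\log\sum_{y\in\{0,1\}^{n}}n^{-|y|}\leq2t\log n+n\log(1+1/n)\leq2t\log n+1.\qedhere
\]
\end{proof}

\begin{lem}
\label{lem:flat}Let $0<t\leq n$, $\Delta>0$, $\tau=t/\Delta$, and
\[
\varepsilon=\frac{1}{16}\sqrt{\frac{t}{8(n+1)}}.
\]
Let $U,V\subset\{0,1\}^{n}$. Suppose that for each $x\in U$ there is a number
$\alpha(x)\in[\Delta/4,\Delta]$ such that
$(1-\varepsilon)\alpha(x)\leq d(x,y)\leq\alpha(x)$ for all $y\in V$. Then
\[
\left\Vert \left(e^{-\tau d(x,y)}\right)_{x\in U,\,y\in V}\right\Vert _{1}\leq e^{-t/16}\sqrt{|U||V|}.
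\]
\end{lem}

\begin{proof}
Put $\xi(x,y)=\tau(\alpha(x)-d(x,y))$, so that $0\leq\xi\leq t\varepsilon$ on
$U\times V$. Our matrix is $\sum_{r\geq0}M_{r}/r!$, where
$M_{r}(x,y)=e^{-\tau\alpha(x)}\xi(x,y)^{r}$, and we have
\[
\|M_{r}\|_{2}\leq e^{-t/4}(t\varepsilon)^{r}\sqrt{|U||V|}.
\]
For fixed $x$, the distance $d(x,y)$ is an affine function of
$y\in\{0,1\}^{n}$. So each row of $M_{r}$ is given by a polynomial in $y$ of
degree at most $r$. With $\lambda=t/(8(n+1))$, this gives
\[
\operatorname{rank}M_{r}\leq\binom{n+r}{r}\leq(1-\lambda)^{-n-1}\lambda^{-r}\leq e^{t/4}\lambda^{-r}.
\]
As $\varepsilon=\sqrt{\lambda}/16$, we obtain
$\|M_{r}\|_{1}\leq e^{-t/8}(t/16)^{r}\sqrt{|U||V|}$. Dividing by $r!$ and
summing over $r$ proves the lemma.
\end{proof}

We now combine the three lemmas.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We may assume that $n\geq3$, that $b\leq2^{n}$, and that every internal vertex
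of the tree has at least two children. Set
\[
h=\lceil\log_{2}b\rceil,\qquad t=\left(\frac{nh^{2}}{\log^{2}n}\right)^{1/3}\leq n,
\]
and let $\varepsilon$ be as in Lemma \ref{lem:flat}. Write $A_{v}$ for the set
of leaves below the vertex $v$. For internal $v$, let $\Delta_{v}$ be the least
power of $2$ that is at least the diameter of $A_{v}$. For $x\in A_{v}$, let
$\alpha_{v}(x)$ and $\beta_{v}(x)$ be the largest and the smallest distance from
$x$ to a point lying below a different child of $v$. Call $x$ \emph{rough at
$v$} if $\beta_{v}(x)<(1-\varepsilon)\alpha_{v}(x)$.

The hierarchical property has two consequences. First, every point of $A_{v}$
is within distance $\alpha_{v}(x)$ of $x$, so
$\Delta_{v}/4\leq\alpha_{v}(x)\leq\Delta_{v}$. Second, as $v$ runs over the
internal vertices above $x$, the intervals $[\beta_{v}(x),\alpha_{v}(x)]$ are
disjoint subintervals of $[1,n]$ with integer endpoints. So there are at most
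$n$ such vertices, and $x$ is rough at no more than $\varepsilon^{-1}\log n$ of
them.

Next we make the tree binary. For each internal vertex $v$, replace the edges
to its children by a binary tree of depth at most $h$ whose leaves are those
children. If $u$ is an internal vertex of this binary tree, put
$\Delta_{u}=\Delta_{v}$, and call $x\in A_{u}$ rough at $u$ if it is rough at
$v$. Let $f_{u}$ be the number of points of $A_{u}$ that are rough at $u$.
Summing over the internal vertices of the new tree, we have
\begin{equation}
\sum_{u}|A_{u}|\leq hn|A|,\qquad\sum_{u}f_{u}\leq\frac{h\log n}{\varepsilon}|A|.\label{eq:rough}
\end{equation}

Fix such a vertex $u$, with children $u_{0}$ and $u_{1}$, and let
$\tau=t/\Delta_{u}$. Let $K$ be the block of $G_{\tau}(A_{u})$ with rows
$A_{u_{0}}$ and columns $A_{u_{1}}$. We cut $K$ into three submatrices. The
first consists of the rows that are not rough. The second consists of the
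rough rows and the columns that are not rough. Points of $A_{u_{0}}$ and points
of $A_{u_{1}}$ lie below different children of the original vertex $v$, so
Lemma \ref{lem:flat} applies to the first submatrix and to the transpose of the
second. Each contributes at most $e^{-t/16}$ to $\|K\|_{1}$. The third
submatrix has rough rows and rough columns, say $f'$ and $f''$ of them. It is
$|A_{u}|^{-1}$ times a matrix of inner products of unit vectors, so it
contributes at most $\sqrt{f'f''}/|A_{u}|\leq f_{u}/(2|A_{u}|)$. Therefore
\[
2|A_{u}|\,\|K\|_{1}\leq f_{u}+4e^{-t/16}|A_{u}|.
\]

The diagonal blocks of $G_{\tau}(A_{u})$ are $\mu_{c}G_{\tau}(A_{u_{c}})$ for
$c=0,1$, where $\mu_{c}=|A_{u_{c}}|/|A_{u}|$. Their entropies are
$\mu_{c}S_{\tau}(A_{u_{c}})-\mu_{c}\log\mu_{c}$. Applying Lemma \ref{lem:split}
and multiplying by $|A_{u}|$, we find that
\begin{multline}
|A_{u}|\log|A_{u}|-\sum_{c}|A_{u_{c}}|\log|A_{u_{c}}|\\
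\leq|A_{u}|S_{\tau}(A_{u})-\sum_{c}|A_{u_{c}}|S_{\tau}(A_{u_{c}})+f_{u}+4e^{-t/16}|A_{u}|.\label{eq:step}
\end{multline}

Now sum (\ref{eq:step}) over $u$. The left side telescopes to $|A|\log|A|$. On
the right, group the vertices by the value of $\Delta_{u}$, for which there are
at most $2+\log_{2}n$ possibilities. Since $\Delta_{u}$ does not increase as we
descend, the vertices with a given value form a union of subtrees, and the top
vertices of these subtrees have disjoint sets of leaves. In each subtree $\tau$
is constant, so the terms involving $S_{\tau}$ telescope. As $S_{\tau}\geq0$,
Lemma \ref{lem:entropy} bounds their total over one group by
$|A|(1+2t\log n)$. Using (\ref{eq:rough}) and dividing by $|A|$, we conclude
that
\[
\log|A|\leq(2+\log_{2}n)(1+2t\log n)+\frac{h\log n}{\varepsilon}+4hne^{-t/16}.
\]
By the choice of $t$, the first two terms are
$O(h^{2/3}n^{1/3}(\log n)^{4/3})$ and the last is $O(1)$.
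\end{proof}

\section{Sunflower-Free Families}\label{sec:sunflower}

A family is $k$-sunflower-free if the ground set can be cut into blocks of
fewer than $k$ elements so that, in each block, all members have the same
number of elements. Prescribing all of these numbers costs a factor of about
$\sqrt{k}$ per block. We avoid this by noting that the vectors of counts in a
sunflower are already close to each other, so it is enough to confine them to
a code.

\begin{proof}[Proof of Theorem \ref{thm:sunflower}]
Cut $\{1,\dots,n\}$ into $r=\lceil n/(k-1)\rceil$ blocks of at most $k-1$
elements. For a set $B$, let $w(B)\in\mathbb{Z}^{r}$ list the number of elements
of $B$ in each block. The number of vectors $v\in\mathbb{Z}^{r}$ with
$\sum_{i}|v_{i}|\leq2r$ is at most
\[
\left(\frac{5}{3}\right)^{2r}\Biggl(\sum_{j\in\mathbb{Z}}\left(\frac{3}{5}\right)^{|j|}\Biggr)^{r}=\left(\frac{100}{9}\right)^{r}<12^{r}.
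\]
So we may greedily color $\mathbb{Z}^{r}$ with $12^{r}$ colors in such a way that
distinct vectors at $\ell^{1}$-distance at most $2r$ receive different colors.
By the pigeonhole principle, there is a family $\mathcal{F}$ of at least
$2^{n}12^{-r}/(n+1)$ sets on which both $|B|$ and the color of $w(B)$ are
constant.

Suppose that $B_{1},\dots,B_{k}\in\mathcal{F}$ form a sunflower, and let
$P_{1},\dots,P_{k}$ be the sets obtained by removing their common intersection.
These sets are disjoint and have a common size $p$, so $1\leq p\leq n/k\leq r$.
The vector $w(B_{i})-w(B_{j})=w(P_{i})-w(P_{j})$ has $\ell^{1}$-norm at most
$2r$, so the coloring forces $w(P_{1})=\cdots=w(P_{k})$. A block that meets
$P_{1}$ then meets all $k$ of the disjoint sets $P_{i}$. This is impossible,
since the block has at most $k-1$ elements.

The final assertion follows from
$2\cdot12^{-1/(k-1)}\geq2-\frac{2\log12}{k-1}\geq2-\frac{5}{k-1}$.
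\end{proof}

\end{document}
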